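\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZC}{$\mathcal{Z}_{\max}$}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\supp}{\operatorname{supp}}

\title[Cyclic splittings of one-relator groups]{Cyclic splittings and JSJ decompositions of torsion-free one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=F/\langle\!\langle w\rangle\!\rangle$ be a one-ended torsion-free one-relator group on any number of generators. We show that, up to adjoining roots of edge groups, every splitting of $G$ over $\Z$ comes from a splitting of the free group $F$ relative to $w$.

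This characterises the relators for which $G$ has an essential cyclic splitting, and determines the \ZC-JSJ decomposition when $G$ is hyperbolic. Examples show that the roots cannot be avoided, even by changing the presentation.
\end{abstract}
\maketitle

\section{Introduction}
A one-relator group is a quotient $G=F/N$, where $F$ is a free group of finite rank and $N$ is the normal closure of one element $w$. If $F$ splits over $\Z$ with $w$ in a vertex group, then the splitting descends to $G$. If all cyclic splittings of $G$ arose in this way, its JSJ decomposition could be read from the relator. The corresponding fact for free products is classical \cite[Proposition II.5.13]{LS}. Characterising the JSJ decompositions of one-relator groups is Problem 2.3.25 in the survey of Linton and Nyberg-Brodda \cite{LNB}.

The closest earlier result is due to Gardam, Kielak and Logan \cite[Theorem 5.4]{GKL}. They assume that $F=F(a,b)$ has rank two, that $1\neq w\in[F,F]$, and that $G$ has no Baumslag--Solitar subgroups. For torsion-free $G$ they prove the equivalence of three conditions: the \ZC-JSJ decomposition of $G$ is non-trivial; a shortest word in the $\aut(F)$-orbit of $w$ lies in $\langle a,b^{-1}ab\rangle$; the Friedl--Tillmann polytope \cite{FT} is a segment. They treat two-generator groups with torsion by a separate and easier argument. Their last assumption amounts to hyperbolicity by Gersten's conjecture, which is proved in the recent preprints \cite{OAI,KMa}; we do not use this.

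We remove all three assumptions in the torsion-free case. \emph{Throughout, $G=F/N$ is one-ended and torsion-free.}

A \emph{root} of an infinite cyclic subgroup $C$ is an element with a power in $C\setminus\{1\}$. We call $C$ \emph{root-closed} if it contains all its roots. A one-edge splitting of $G$ over $C$ is \emph{inessential} if it is an amalgam in which one factor is generated by roots of $C$, and \emph{essential} otherwise. In a hyperbolic group such a factor is cyclic, so this is the usual notion.

\begin{thmletter}\label{A}
Let $G=\langle x_1,\dots,x_n\mid w\rangle$ be one-ended and torsion-free. The following are equivalent.
\begin{enumerate}
\item $G$ has an essential splitting over $\Z$.
\item Some word $U$ in the $\aut(F)$-orbit of $w$ has one of these forms.
\begin{enumerate}
\item[(a)] $U\in\langle x_1,\dots,x_{n-1},x_n^{-1}cx_n\rangle$, where $1\neq c\in\langle x_1,\dots,x_{n-1}\rangle$.
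\item[(b)] $U\in\langle x_1,\dots,x_k,c\rangle$, where $1\leqslant k\leqslant n-2$ and $1\neq c\in\langle x_{k+1},\dots,x_n\rangle$. If $k=1$, we also require that the two-generator group $\langle x_1,c\mid U\rangle$ is not generated by roots of $\langle c\rangle$.
\end{enumerate}
\end{enumerate}
Moreover, $G$ is an HNN-extension over $\Z$ if and only if \textup{(a)} can be achieved.
\end{thmletter}

\p{Visible splittings}
Theorem \ref{A} follows from a statement about all cyclic splittings, essential or not. A \emph{$\Z$-tree} of a group is a cocompact action without inversions on a tree, with infinite cyclic edge stabilisers. A \emph{relative tree} is a minimal $\Z$-tree $S$ of $F$, possibly a point, in which $w$ is elliptic. The quotient $S/N$ is then a $\Z$-tree of $G$, and we call such trees \emph{visible}. One vertex group of a visible tree is a one-relator group with relator $w$, and the others are free.

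For a vertex $z$ of a $\Z$-tree of a group $E$, let $E_z^+$ be the subgroup generated by the stabiliser $E_z$ and all roots of stabilisers of edges at $z$. One tree \emph{dominates} another if its vertex stabilisers are elliptic in the other.

\begin{thmletter}\label{B}
For every $\Z$-tree $T$ of $G$ there is a visible tree $T'$ such that:
\begin{enumerate}
\item for each vertex $x$ of $T'$ there is a vertex $z$ of $T$ with $G_x^+\leqslant G_z^+$;
\item outside at most one orbit, the vertex stabilisers of $T'$ are elliptic in $T$.
\end{enumerate}
In particular, if the edge stabilisers of $T$ are root-closed, then $T'$ dominates $T$.
\end{thmletter}

\p{Two generators}
Form (b) cannot occur when $n=2$. We obtain the following extension of the torsion-free case of \cite[Theorem 5.4]{GKL}.

\begin{corolletter}\label{C}
Let $G=\langle a,b\mid w\rangle$ be one-ended and torsion-free. The following are equivalent.
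\begin{enumerate}
\item $G$ has an essential splitting over $\Z$.
\item $G$ is an HNN-extension over $\Z$.
\item Some shortest word in the $\aut(F)$-orbit of $w$ lies in $\langle a,b^{-1}ab\rangle$.
\end{enumerate}
If $w\in[F,F]$, they hold exactly when the Friedl--Tillmann polytope is a segment or a point. If $G$ is hyperbolic, or if $w\in[F,F]$ and $G$ has no Baumslag--Solitar subgroups, they hold exactly when the \ZC-JSJ decomposition is non-trivial.
\end{corolletter}

The equivalence of (2) and (3) can also be extracted from the work of Friedl--Tillmann and Henneke--Kielak on splitting complexity \cite{FT,HK}; see \cite[Section 2.3.4]{LNB}. For hyperbolic groups, the equivalence of (1) and (2) goes back to Kapovich and Weidmann \cite{KW}.

\begin{example}
Let $w=a^{-2}b^{-2}ab^2a^2b^{-1}$. By Lemma \ref{lem:whitehead}, the only relative tree is a point, so $G$ has no essential splitting. Nevertheless $G$ splits over $\Z$: it is the trefoil group with a square root of a meridian adjoined.
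\end{example}

\p{Hyperbolic groups and JSJ decompositions}
In a torsion-free hyperbolic group, the root-closed cyclic subgroups are the maximal ones, that is, the \ZC{} subgroups.

\begin{corolletter}\label{D}
If $G$ is hyperbolic, the following are equivalent.
\begin{enumerate}
\item $G$ splits non-trivially over a maximal cyclic subgroup.
\item $\out(G)$ is infinite.
\item Condition \textup{(2)} of Theorem \ref{A} holds.
\end{enumerate}
In this case the requirement for $k=1$ says that $U$ is not primitive in $\langle x_1,c\rangle$.
\end{corolletter}

The free group has a cyclic JSJ tree relative to $w$ \cite{Cas,GL17}. Its image gives the \ZC-JSJ decomposition of $G$, after a standard operation of \emph{absorbing roots} which replaces each $G_z$ by $G_z^+$ (Section \ref{sec:JSJ}).

\begin{corolletter}\label{E}
Let $S_J$ be a cyclic JSJ tree of $F$ relative to $w$, and put $T_J=S_J/N$.
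\begin{enumerate}
\item The edge groups of $T_J$ and the images of the rigid vertex groups of $S_J$ are elliptic in every $\Z$-tree of $G$ with root-closed edge stabilisers. The other vertex groups of $T_J$ are fundamental groups of compact surfaces.
\item Suppose that $G$ is hyperbolic. Cut each hyperbolic surface of $T_J$ along those two-sided interior simple closed geodesics which cross no other such geodesic, and then absorb roots at every vertex. The result is a \ZC-JSJ tree of $G$.
\end{enumerate}
\end{corolletter}

\p{Can the roots be avoided}
One might hope that every $\Z$-tree of $G$ is dominated by a visible tree, at least for a well-chosen presentation. This fails even for hyperbolic groups.

\begin{thmletter}\label{F}
\leavevmode
\begin{enumerate}
\item There is a one-ended torsion-free hyperbolic group $\langle a,b\mid w\rangle$ which splits non-trivially over $\Z$, although the only relative tree is a point.
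\item There is a one-ended torsion-free hyperbolic one-relator group with an essential splitting over $\Z$ that is not dominated by a visible tree for any one-relator presentation.
\end{enumerate}
\end{thmletter}

We do not give a condition on $w$ that detects the inessential splittings.

\p{Methods}
We fold a tree for $F$ towards $T$, as in \cite{BF91}, until a vertex group fails to embed in $G$. The main step, Theorem \ref{thm:frei}, is a Freiheitssatz which locates $w$ at that moment. Related Freiheitss\"atze were proved by Howie and Saeed for limit groups \cite{HS}, and by Feldkamp for an amalgam of two free groups over a maximal cyclic subgroup \cite{Fel}. Ours allows any cyclic splitting of $F$, and edge groups that are not maximal.

The proof uses cocycles with values in the Linnell division ring. Kharlampovich and Miasnikov also use fixed points of the associated affine actions to distinguish cyclic subgroups of one-relator groups \cite[Section 2.1]{KMb}. Our Lemma \ref{lem:fixed} is a variant of their Lemma 2.2, with a different proof.

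\p{Outline of the paper}
Section \ref{sec:JSJ} concerns trees and roots, and Section \ref{sec:ring} the group ring of $G$. The Freiheitssatz occupies Section \ref{sec:frei}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main}, the corollaries in Section \ref{sec:cons}, and Theorem \ref{F} in Section \ref{sec:examples}.

\section{JSJ-theory and roots of edge groups}\label{sec:JSJ}
A bar denotes the image in $G$ of an element or subgroup of $F$. A tree is \emph{non-trivial} if it has no global fixed point. As $G$ is one-ended and torsion-free, $F$ has rank at least two, $w$ is not a proper power, and $w$ lies in no proper free factor. Magnus's Freiheitssatz \cite[Section II.5]{LS} therefore gives:
\begin{equation}\label{magnus}
\text{every proper free factor of $F$ meets $N$ trivially.}
\end{equation}
By Lyndon's theorem the presentation complex is aspherical, so subgroups of $G$ have cohomological dimension at most two.

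\p{Cylinders}
Let $T$ be a $\Z$-tree of a group $E$. Call two edges equivalent if their stabilisers intersect non-trivially. The union of an equivalence class is a subtree, called a \emph{cylinder}. Its stabiliser is the commensurator of any of its edge stabilisers. Let $T_c$ be the bipartite graph whose vertices are the vertices and the cylinders of $T$, with an edge $(z,Y)$ whenever $z\in Y$. It is a tree: apart from some extra leaves, it is the tree of cylinders of \cite{GL11}.

\p{Absorbing roots}
Suppose that $E$ is free or torsion-free hyperbolic. Then the stabiliser $E_Y$ of a cylinder is maximal cyclic, and $T_c$ is a $\Z$-tree. Fix a vertex $z$ of $T$. In the graph of groups $T_c/E$, subdivide each edge joining $z$ to a cylinder $Y$. Give the group $E_Y$ to the new vertex and to the half-edge next to $Y$, and collapse the other half-edge.

The underlying graph is unchanged, $E_z$ becomes $E_z^+$, and the incident edge groups become the groups $E_Y$. In the tree, $(z,Y)$ is identified with $(hz,Y)$ for all $h\in E_Y$, equivariantly. We call this \emph{absorbing roots at $z$}. Doing it at every vertex gives a tree $T^+$ with maximal cyclic edge stabilisers, whose vertex stabilisers are the groups $E_z^+$ and $E_Y$. This is the \ZC-fold of \cite[Section 9.5]{GL17}, applied to $T_c$.

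\subsection{Roots in one-relator groups}
In general the roots of a cyclic subgroup of $G$ need not generate a cyclic group. The next lemma is what we use instead.

\begin{lemma}\label{lem:tf}
Let $M\leqslant G$ commensurate an infinite cyclic subgroup $C\leqslant M$, and let $R$ be generated by the roots of $C$ in $M$. Then $R$ is normal in $M$ and $M/R$ is torsion-free.
\end{lemma}

\begin{proof}
Commensurable cyclic subgroups have the same roots, so $R$ is normal. A relation $h^k\in R$ involves finitely many elements, so we may assume that $M$ is finitely generated, and also that it is not cyclic. Kropholler proved that a finitely generated group of cohomological dimension two with a commensurated infinite cyclic subgroup is the fundamental group of a finite graph of infinite cyclic groups \cite[Theorem C]{Kro}.

If $C$ is elliptic in this splitting, its roots are exactly the non-trivial elliptic elements. Then $M/R$ is the fundamental group of the underlying graph, which is free. Otherwise $M$ preserves the axis of $C$, so it is $\Z^2$ or the Klein bottle group. In these groups $M/R$ is infinite cyclic or trivial, by inspection.
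\end{proof}

\begin{lemma}\label{lem:star}
Let $z$ be a vertex of a non-trivial $\Z$-tree $T$ of $G$, and let $G_z\leqslant K\leqslant G$. Suppose that
\begin{enumerate}
\item $K$ is generated by elements $k$ such that $z$ and $kz$ lie in a common cylinder;
\item every homomorphism from $K$ to a torsion-free group which kills $G_z$ is trivial.
\end{enumerate}
Then $K\leqslant G_z^+$.
\end{lemma}

\begin{proof}
By (1), the $K$-translates of the star of $z$ in $T_c$ form a subtree $\Omega$. The map $K\to\pi_1(\Omega/K)$ is onto and kills $G_z$, so $\Omega/K$ is a tree by (2). Hence $K$ is obtained from $G_z$ by amalgamating the groups $K_Y$ along the subgroups $G_z\cap K_Y$, with one $Y$ from each orbit of cylinders through $z$.

Fix such a $Y$ and an edge $e\subset Y$ at $z$. Let $R$ be generated by the roots of $G_e$ in $K_Y$. It is generated by elliptic elements, and it contains the stabiliser in $K_Y$ of each edge of $Y$. So $K_Y/R$ acts on the tree $Y/R$ with trivial edge stabilisers. The stabiliser $I$ of the image of $z$ is the image of $G_z\cap K_Y$, and it is a free factor, say $K_Y/R=I*Q$.

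The projection $K_Y\to Q$ extends to $K$, trivially on $G_z$ and on the other factors. By Lemma \ref{lem:tf} the group $Q$ is torsion-free, so $Q=1$ by (2). Thus $K_Y=R\,(G_z\cap K_Y)\leqslant G_z^+$.
\end{proof}

\begin{lemma}\label{lem:ess}
Let $T$ be a $\Z$-tree of $G$.
\begin{enumerate}
\item If $T$ is the tree of an essential one-edge splitting, then $G_z^+\neq G$ for every vertex $z$.
\item If $G_z^+\neq G$ for every vertex $z$, then $T$ collapses to an essential one-edge splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an HNN-extension this holds because $G_z^+$ is generated by elliptic elements. So let $G=A*_CB$ with $A=G_z$, and suppose that $G_z^+=G$. Let $y$ be the vertex fixed by $B$, and $Y$ the cylinder containing the edge $[z,y]$.

As $A$ and the stabiliser of $Y$ generate $G$, the translates of the star of $z$ form a subtree of $T_c$. This subtree does not contain $y$. If $b\in B$ and $bY\neq Y$, then $y$ lies between $Y$ and $bY$, which is impossible. So $B$ commensurates $C$.

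Let $R$ be generated by the roots of $C$ in $B$. There is a surjection $G\to B/R$ killing $A$. Its target is torsion-free by Lemma \ref{lem:tf}, so it kills $G_z^+=G$. Thus $B=R$, and the splitting is inessential.

(2) Suppose that every one-edge collapse is inessential. Then $T/G$ is a finite tree. Orient each edge away from a side whose group is generated by roots of the edge group. Some vertex $z$ has all its edges pointing towards it, and then $G_z^+=G$.
\end{proof}

\subsection{Splittings of the free group}
We use the following results of Shenitzer \cite{She} and Swarup \cite{Swa}, and their extension to several edges; see \cite[Lemma 4.1]{BF94} and \cite[Theorem 18]{Wil}.

\begin{theorem}\label{thm:unfold}
Let $S$ be a non-trivial minimal $\Z$-tree of $F$.
\begin{enumerate}
\item Some vertex stabiliser has a non-trivial free splitting in which the incident edge stabilisers are elliptic.
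\item Suppose that $S$ has one orbit of edges. Then either $F=P*Q$ and the splitting is $P*_{\langle c\rangle}(\langle c\rangle*Q)$, or $F=P*\langle t\rangle$ and the splitting is the HNN-extension of $P*\langle t^{-1}ct\rangle$ with stable letter $t$. In both cases $1\neq c\in P$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:blowup}
Let $S$ be a non-trivial minimal $F$-tree with cyclic, possibly trivial, edge stabilisers, and let $v$ be a vertex with $F_v\cap N\neq1$. Then $S$ is a $\Z$-tree. It has a refinement $\hat S$, in which $v$ is blown up to a tree $\hat S_v$, such that:
\begin{enumerate}
\item the new edges form one orbit $F\epsilon$, where $\epsilon\subset\hat S_v$ has trivial stabiliser;
\item collapsing the old edges gives a one-edge free splitting $S_0$ on which $N$ acts freely.
\end{enumerate}
In particular, the stabilisers of edges of $S$, and of vertices outside $Fv$, meet $N$ trivially.
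\end{lemma}

\begin{proof}
If an edge had trivial stabiliser, then $F_v$ would lie in a proper free factor, contrary to \eqref{magnus}. So Theorem \ref{thm:unfold}(1) applies, and we blow up some orbit of vertices using a one-edge free splitting. The vertex stabilisers of the resulting tree $S_0$ are proper free factors, so $N$ acts freely on $S_0$. Hence $F_v$ is not elliptic in $S_0$, and the orbit which was blown up is that of $v$.
\end{proof}

Now let $S$ be a non-trivial relative tree, with $w\in W=F_v$. By Lemma \ref{lem:blowup} its edge groups embed in $G$. Replacing $W$ by $W/\langle\!\langle w\rangle\!\rangle$ in $S/F$ therefore gives a graph of groups. Its fundamental group is $G$ and its Bass--Serre tree is $S/N$. This justifies the description of visible trees in the introduction.

\section{The group ring}\label{sec:ring}
The group $G$ is locally indicable \cite{Bro,How}. It therefore satisfies the strong Atiyah conjecture \cite{JL}, so the division closure $\D=\D(G)$ of $\mathbb{Q}G$ in the algebra of affiliated operators is a division ring \cite{Lin}. For $P\leqslant G$ we have $\D(P)\subset\D$, and
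\begin{equation}\label{indep}
\text{the sums }\sum_{gP}g\,\D(P)\ \text{ and }\ \sum_{Pg}\D(P)\,g\ \text{ over cosets are direct.}
\end{equation}
This standard property follows by clearing denominators in the von Neumann algebra of $P$ and using the orthogonality of distinct cosets in $\ell^2(G)$.

In particular $\Z G$ is a domain. A homomorphism from a subgroup $H$ to $\Z$ grades $\Z H$. The top degrees of non-zero elements add under multiplication, and so do the bottom degrees.

\begin{lemma}\label{lem:support}
If $\lambda,\mu\in\Z G$ satisfy $\mu\neq0$ and $\supp(\lambda\mu)\subset\supp(\mu)$, then $\lambda\in\Z$.
\end{lemma}

\begin{proof}
We induct on $|\supp(\mu)|$. We may assume that $\lambda\neq0$ and, after translating $\mu$ on the right, that $1\in\supp(\mu)$. Let $H$ be generated by the supports of $\lambda$ and $\mu$. If $H=1$ we are done. Otherwise grade $\Z H$ by a surjection $H\to\Z$.

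Comparing top and bottom degrees shows that $\lambda$ is homogeneous of degree zero. So $\mu$ is not, and its degree zero part $\mu_0\neq0$ has smaller support. As $\supp(\lambda\mu_0)\subset\supp(\mu_0)$, induction applies.
\end{proof}

A \emph{cocycle} on a subgroup $P\leqslant G$ is a map $d\colon P\to\D$ with $d(gh)=d(g)+g\,d(h)$. It defines an affine action $g*\xi=g\xi+d(g)$, in which each $c\neq1$ has the unique fixed point $(1-c)^{-1}d(c)$. Cocycles on subgroups of $F$ are defined in the same way, with $g$ acting through $\bar g$.

\begin{lemma}\label{lem:fixed}
Let $P\leqslant G$ be free, and suppose that $c,c'\in P$ do not commute. Then there is a cocycle $d\colon P\to\Z P$ for which $c$ and $c'$ have different fixed points.
\end{lemma}

\begin{proof}
The group $K=\langle c,c'\rangle$ is free of rank two. Let $P$ act freely on a tree, and let $o$ be a vertex of the minimal $K$-subtree. A spanning tree in the quotient of this subtree gives a basis $k_1,k_2$ of $K$ and an oriented edge $e$ with the following property. The segment $[o,k_1o]$ crosses the orbit $Ke$ once, positively and at $e$ itself, while $[o,k_2o]$ does not cross it.

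For $g\in P$, let $d(g)$ be the sum of $\pm h$ over the edges $he$, $h\in P$, in $[o,go]$, with signs recording orientation. This is a cocycle. Suppose that $c$ and $c'$ both fix $\xi$. Then $d(k)=(1-k)\xi$ for all $k\in K$.

Now $\xi=(1-c)^{-1}d(c)$ lies in $\bigoplus_{Kg}\D(K)g$. Let $\xi_0$ be its component in $\D(K)$. Taking this component in the equations for $k_1$ and $k_2$ gives $(1-k_1)\xi_0=1$ and $(1-k_2)\xi_0=0$, which is absurd.
\end{proof}

\section{A Freiheitssatz for cyclic splittings}\label{sec:frei}

\begin{theorem}\label{thm:frei}
Let $S$ be a non-trivial minimal $\Z$-tree of $F$, and let $v$ be a vertex with $F_v\cap N\neq1$. Let $S^v$ be obtained from $S_c$ by absorbing roots at $v$. After conjugating $w$, one of the following holds.
\begin{enumerate}
\item $w\in F_v^+$.
\item There are two distinct edges of $S^v/F$, joining $v$ to the same cylinder, such that $w$ lies in the subgroup $W$ carried by their union. The group $W$ is an HNN-extension of $F_v^+$ whose stable letter $t$ has non-zero exponent sum in $w$, and the vertices $v$ and $tv$ lie in a common cylinder of $S$.
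\end{enumerate}
\end{theorem}

Write $V=F_v$. If $w$ is elliptic in $S$, then it is conjugate into $V$ by Lemma \ref{lem:blowup}. For the rest of the section we assume that $w$ has an axis $\ell$ in $S$. A vertex of $\ell$ is a \emph{bend} if the two edges of $\ell$ at that vertex lie in different cylinders.

Take $\hat S$, $S_0$ and $\epsilon$ from Lemma \ref{lem:blowup}, and let $\hat\ell$ be the axis of $w$ in $\hat S$. As $w$ is hyperbolic in $S_0$, we may conjugate it so that $\epsilon\subset\hat\ell$. Then $v$ is a bend, because $\epsilon$ separates the lifts of the two edges of $\ell$ at $v$. Let $o$ be the endpoint of $\epsilon$ for which $[o,wo]$ begins with $\epsilon$.

Orient $\epsilon$. For $r\in N$, let $\partial r\in\Z G$ be the sum of $\pm\bar g$ over the edges $g\epsilon$ in $[o,ro]$, with signs recording orientation. This does not change if $o$ is replaced by another vertex, and it defines a map of $\Z G$-modules $\partial\colon N^{\mathrm{ab}}\to\Z G$. The module $N^{\mathrm{ab}}$ is generated by the class $[w]$. Put $\mu=\partial w$.

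\begin{lemma}\label{lem:embedded}
The edges $g\epsilon$ in $[o,wo]$ have pairwise distinct labels $\bar g$; in particular $1\in\supp(\mu)$. Moreover, no two vertices of $[o,wo)$ lie in the same $N$-orbit.
\end{lemma}

\begin{proof}
The splitting $S_0$ has the form $P*\langle s\rangle$ or $P*Q$. Choose a basis of $F$ adapted to it. The edges of $S_0$ correspond equivariantly to the $s$-edges of the Cayley tree in the first case, and to its vertices in the second. Those on the axis of $w$ correspond to edges or vertices on the axis of $w$ in the Cayley tree. By Weinbaum's theorem \cite{Wei}, no proper non-empty subword of a cyclically reduced relator is trivial in $G$. So a period of the latter axis maps to an embedded circuit in the Cayley graph of $G$. This proves the first claim.

Suppose that $y$ precedes $y'=ry$ in $[o,wo)$, with $r\in N$. As $N$ acts freely on $S_0$, both $[y,y']$ and $[y',wy]$ contain an edge of $F\epsilon$. By the first claim, $\supp(\partial r)$ is a non-empty proper subset of $\supp(\mu)$. But $\partial r=\lambda\mu$ for some $\lambda\in\Z G$, contradicting Lemma \ref{lem:support}.
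\end{proof}

Let $L\leqslant F$ be generated by $N$, by $V$, and by the elements $g$ with $g\epsilon\subset[o,wo]$. Put $H=\bar L=\langle\bar V,\supp(\mu)\rangle$.

\begin{lemma}\label{lem:L}
\leavevmode
\begin{enumerate}
\item Every homomorphism $L\to\Z$ which kills $N$ and $V$ is trivial.
\item Every cocycle $\delta\colon L\to\D$ which vanishes on $V$ vanishes on $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-trivial group $V\cap N$ acts freely on $\hat S_v$. So the quotient graph, whose edges correspond to the elements of $\bar V$, contains an embedded circuit. This gives $r\in V\cap N$ with $0\neq\partial r\in\Z\bar V$. Write $[r]=\lambda[w]$ in $N^{\mathrm{ab}}$, so that
\[
0\neq\lambda\mu=\partial r\in\Z\bar V.
\]
As $0\neq\mu\in\Z H$ and $\Z G$ is a domain, decomposing $\lambda$ along the cosets $gH$ shows that $\lambda\in\Z H$.

A homomorphism as in (1) grades $\Z H$, and $\lambda\mu$ is homogeneous. Hence $\mu$ is homogeneous, of degree zero since $1\in\supp(\mu)$. So the homomorphism kills the generators of $H$.

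A cocycle as in (2) induces a map of $\Z H$-modules $N^{\mathrm{ab}}\to\D$. Thus $0=\delta(r)=\lambda\,\delta(w)$, and $\lambda$ is invertible in $\D$.
\end{proof}

\begin{lemma}\label{lem:bends}
Every bend lies in $Lv$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $\hat\ell$ outside $L\hat S_v$, and let $e,e'$ be the edges of $\hat\ell$ at $x$. We claim that $L_e\cap L_{e'}\neq1$.

The lemma follows from this claim. Indeed, let $y\notin Lv$ be a vertex of $\ell$. By the claim, the part of $\hat\ell$ lying over $y$ contains no edge of $F\epsilon$, so it is a single vertex. By the claim again, $y$ is not a bend.

Suppose then that $L_e\cap L_{e'}=1$. As $w\in L$, we may assume that $x\in[o,wo]$. We construct a cocycle contradicting Lemma \ref{lem:L}(2).

The group $L_x$ maps isomorphically to a free subgroup $P\leqslant G$. We first find a cocycle $d\colon P\to\Z P$, and a map $\xi$ from the set of edges at $x$ to $\D(P)$, such that $\xi(e)\neq\xi(e')$ and $\xi(ge_1)=\bar g*\xi(e_1)$ for all $g\in L_x$ and all edges $e_1$ at $x$.
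\begin{itemize}
\item Suppose that one of $L_e,L_{e'}$ is trivial, say $L_e$. Take $d=0$, put $\xi(ge)=\bar g$ for $g\in L_x$, and put $\xi=0$ on the other edges.
\item Otherwise the generators of $L_e$ and $L_{e'}$ do not commute. Take $d$ from Lemma \ref{lem:fixed}. Each edge stabiliser is cyclic, and so fixes a point of $\D(P)$. Let $\xi$ be an equivariant choice of such points.
\end{itemize}

A \emph{turn} is an ordered pair of edges, possibly equal, at a common vertex. For a turn at $x$ and $g\in L$, set
\[
\Delta(ge_1,ge_2)=\bar g\,\bigl(\xi(e_2)-\xi(e_1)\bigr).
\]
This is well defined, since the translation part of the affine action cancels in the difference. Set $\Delta=0$ on turns at vertices outside $Lx$. Then $\Delta$ is $L$-equivariant, and $\Delta(e_1,e_2)+\Delta(e_2,e_3)=\Delta(e_1,e_3)$ at every vertex.

Consequently, the sum of $\Delta$ over the turns of an edge path with endpoints outside $Lx$ is unchanged by removing backtracks. For $g\in L$, let $\delta(g)$ be this sum for a path from $o$ to $go$. Then $\delta$ is a cocycle on $L$. It vanishes on $V$, because $\hat S_v$ is disjoint from $Lx$.

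Let $g_1x,\dots,g_mx$, with $g_i\in L$ and $g_1=1$, be the vertices of $[o,wo]$ in $Lx$. Then
\[
\delta(w)=\sum_{i=1}^m\bar g_i\Delta_i,\qquad \Delta_i\in\D(P),\qquad \Delta_1=\pm\bigl(\xi(e')-\xi(e)\bigr)\neq0.
\]
By Lemma \ref{lem:embedded} the vertices $g_ix$ lie in distinct $N$-orbits, so the cosets $\bar g_iP$ are distinct. Hence $\delta(w)\neq0$ by \eqref{indep}, the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frei}]
Let $\Gamma=S_c/F$, with edges oriented towards the cylinders. Let $h\colon F\to H_1(\Gamma;\Z)$ be the homomorphism sending $g$ to the class of the projection of $[v,gv]$. It kills $V$. By Lemma \ref{lem:L}(1), a homomorphism $H_1(\Gamma;\Z)\to\Z$ which kills $h(w)$ also kills $h(L)$. Therefore
\begin{equation}\label{line}
h(L)\subset\mathbb{Q}\,h(w).
\end{equation}

The geodesic from $v$ to $wv$ in $S_c$ alternates between bends and cylinders. By Lemma \ref{lem:bends}, it is a concatenation of segments $(gv,Y,g'v)$ with $g,g'\in L$. Such a segment projects to a loop in $\Gamma$ which leaves $v$ along an edge $e$ and returns along an edge $e'$. Its class is $e-e'=h(g^{-1}g')\in h(L)$.

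If $e=e'$, the two edges of the segment differ by an element of $F_Y$, so they are identified in $S^v$. If this happens for every segment, then $w$ fixes the image of $v$ in $S^v$, and (1) holds.

Otherwise some segment has $e\neq e'$. Different unordered pairs of distinct edges give non-proportional classes $e-e'$. So by \eqref{line} only one such pair occurs, and $h(w)$ is a non-zero multiple of $e-e'$. After collapsing $e\cup e'$ in $S^v/F$, the element $w$ fixes the image of $v$, so it lies in the group $W$ carried by $e\cup e'$. In $S^v/F$, both of these edges have the same group as their common cylinder vertex. Hence $W$ is an HNN-extension of $F_v^+$. Its stable letter $t$ can be chosen so that $v$ and $tv$ are joined in $S_c$ by lifts of $e$ and $e'$. Finally, $h(w)$ is $\pm(e-e')$ times the exponent sum of $t$ in $w$. This gives (2).
\end{proof}

\section{The main theorem}\label{sec:main}
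A \emph{morphism} from an $F$-tree to a $G$-tree is an $F$-equivariant simplicial map which sends edges to edges.

\begin{lemma}\label{lem:fold}
Let $T$ be a non-trivial $\Z$-tree of $G$. There are a non-trivial minimal $\Z$-tree $S$ of $F$, a morphism $f\colon S\to T$, and a vertex $v$ of $S$ with $F_v\cap N\neq1$.
\end{lemma}

\begin{proof}
Consider the minimal $F$-trees with cyclic, possibly trivial, edge stabilisers which admit a morphism to $T$. They are all non-trivial. To obtain one, map a Cayley tree of $F$ equivariantly to $T$, subdivide, and collapse the edges which are sent to points. Among these trees choose $S$, with morphism $f$, to minimise the translation length of $w$. By Lemma \ref{lem:blowup}, it suffices to find a vertex whose stabiliser meets $N$ non-trivially.

This is clear if $w$ is elliptic. Otherwise a period of the axis of $w$ maps to a closed path in $T$. So it contains distinct edges $e,e'$, issuing from a common vertex $v$, with $f(e)=f(e')$. Fold $ge$ with $ge'$ for all $g\in F$. The result is a tree through which $f$ factors, and in which $w$ has smaller translation length.

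As $T$ has no inversions, all the oriented edges identified with $e$ issue from $v$. So the stabiliser of the folded edge lies in $F_v$, and its image in $G$ lies in the cyclic group $G_{f(e)}$. Edges which are not folded keep their stabilisers. If $F_v\cap N=1$, the new tree therefore has cyclic edge stabilisers, and its minimal subtree contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $T$ is trivial, take $T'$ to be a point. Otherwise take $S$, $f$ and $v$ from Lemma \ref{lem:fold}, and put $z=f(v)$. For each edge $e$ of $S$, the group $\bar F_e$ is a non-trivial subgroup of $G_{f(e)}$, by Lemma \ref{lem:blowup}. So $f$ maps cylinders into cylinders. Moreover, if a vertex $x$ of $S$ lies in a cylinder $Y$, then
\begin{equation}\label{roots}
\text{$\bar F_x$ and all roots of $\bar F_Y$ lie in $G_{f(x)}^+$.}
\end{equation}

Apply Theorem \ref{thm:frei}. In case (1), put $S'=S^v$ and $W=F_v^+$. In case (2), obtain $S'$ from $S^v$ by collapsing the two given orbits of edges. In both cases $w$ is elliptic in $S'$. Up to conjugacy, the vertex stabilisers of $S'$ are $W$, the groups $F_x$ with $x\notin Fv$, and cylinder stabilisers $F_Y$.

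We claim that $\bar W\leqslant G_z^+$. In case (1) this follows from \eqref{roots}. In case (2) we apply Lemma \ref{lem:star} to $K=\langle G_z,\bar W\rangle$. This group is generated by $G_z$, the groups $\bar F_Y$ with $v\in Y$, and $\bar t$. Each of these generators moves $z$ within a cylinder. A homomorphism from $K$ to a torsion-free group which kills $G_z$ also kills the groups $\bar F_Y$, and hence the image of $F_v^+$. As it kills $w$, it kills a non-zero power of $\bar t$, and hence $\bar t$. So it is trivial, and the claim follows.

Each edge of $S'$ at the vertex with group $W$ has stabiliser conjugate in $W$ to a non-trivial subgroup of some $F_Y$ with $v\in Y$. By the claim and \eqref{roots}, all roots of its image lie in $G_z^+$. At a vertex with group $F_x$, the incident edge stabilisers are non-trivial subgroups of groups $F_Y$ with $x\in Y$. At a vertex with group $F_Y$, they are non-trivial subgroups of $F_Y$. In both cases \eqref{roots} applies directly. The groups $\bar F_x$ and $\bar F_Y$ are also elliptic in $T$.

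Let $T'$ be the quotient by $N$ of a minimal subtree of $S'$. It is visible, and it satisfies (1) and (2). Finally, if the edge stabilisers of $T$ are root-closed, then $G_y^+=G_y$ for every vertex $y$ of $T$, so $T'$ dominates $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first list the visible one-edge splittings. By Theorem \ref{thm:unfold}(2), the visible HNN-extensions correspond exactly to form (a). As $w$ lies in no proper free factor, a visible amalgam has the form $P*_{\langle c\rangle}B$ where, after applying an automorphism of $F$,
\[
P=\langle x_{k+1},\dots,x_n\rangle,\qquad 1\neq c\in P,\qquad B=\langle x_1,\dots,x_k,c\mid U\rangle,\qquad k\geqslant1.
\]
The free group $P$ is generated by roots of $\langle c\rangle$ if and only if $k=n-1$. A group generated by roots of a cyclic subgroup has first Betti number at most one, so $B$ can be generated by roots only if $k=1$. Hence the essential visible amalgams correspond exactly to form (b). In particular, (2) implies (1).

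Conversely, let $T$ be the tree of an essential splitting, and take $T'$ from Theorem \ref{B}. By Lemma \ref{lem:ess}(1), no $G_z^+$ equals $G$. So the same holds in $T'$. By Lemma \ref{lem:ess}(2), $T'$ collapses to an essential one-edge splitting. This collapse is visible, so (2) holds.

If $T$ is the tree of an HNN-extension, the associated surjection $G\to\Z$ kills every $G_z^+$, and hence every vertex stabiliser of $T'$. So $T'/G$ is not a tree, and $T'$ collapses to a visible HNN-extension. This gives (a).
\end{proof}

\section{Consequences of the main theorem}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{D}]
A subgroup of $G$ generated by roots of a cyclic subgroup is now cyclic. So a one-edge splitting is essential exactly when it is an HNN-extension or an amalgam of two non-cyclic groups. Levitt proved that such a splitting exists if and only if $\out(G)$ is infinite \cite[Theorem 1.4]{Lev}. With Theorem \ref{A}, this shows that (2) and (3) are equivalent.

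A non-trivial splitting over a maximal cyclic subgroup is essential. Conversely, if $T$ is the tree of an essential splitting, then $T^+$ is non-trivial by Lemma \ref{lem:ess}(1), and it has maximal cyclic edge stabilisers. So (1) is equivalent to (3).

The last assertion holds because $\langle x_1,c\mid U\rangle$ is infinite cyclic exactly when $U$ is primitive in $\langle x_1,c\rangle$ \cite[Section II.5]{LS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $n=2$, Theorem \ref{A} says that (1) and (2) are each equivalent to the orbit of $w$ meeting $\langle a,b^{-1}ab\rangle$. Every element of this subgroup has a conjugate in the subgroup which is shortest in its orbit \cite[Proposition 3.3]{GKL}. This gives (3). For $w\in[F,F]$, the equivalence of (3) with the condition on the polytope is \cite[Lemma 4.2]{GKL}.

If $G$ is hyperbolic, its \ZC-JSJ decomposition has no flexible vertex \cite[Proposition 2.5]{GKL}. So it is non-trivial exactly when condition (1) of Corollary \ref{D} holds. In the remaining case, \cite[Theorem 2.9]{GKL} shows that (3) implies that the decomposition is non-trivial, and that this in turn implies (2).
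\end{proof}

We recall the properties of $S_J$ that we need \cite{Cas,GL17}. It is a relative tree whose edge groups are elliptic in every relative tree. Each vertex group is either \emph{rigid}, meaning elliptic in every relative tree, or the fundamental group of a compact surface. In the latter case the incident edge groups are peripheral, as is any conjugate of $w$ in the vertex group.

A \ZC-tree is \emph{universally elliptic} if its edge groups are elliptic in all \ZC-trees. It is a \emph{\ZC-JSJ tree} if, in addition, it dominates every universally elliptic \ZC-tree.

\begin{proof}[Proof of Corollary \ref{E}]
The first assertion of (1) is immediate from Theorem \ref{B}. If $w$ lies in a surface group, it generates a boundary subgroup, since it is not a proper power. Passing to $G$ caps this boundary component with a disc. This proves (1).

Now let $G$ be hyperbolic. A surface of $T_J$ which is not hyperbolic has cyclic group containing an edge group, and this group is elliptic in every \ZC-tree. So consider a hyperbolic surface $\Sigma$ of $T_J$. Each of its boundary subgroups contains an incident edge group, since otherwise an arc in $\Sigma$ would split $G$ freely.

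By a \emph{curve} we mean a two-sided simple closed geodesic in the interior of $\Sigma$. Each curve gives a splitting of $G$. Its edge group is maximal cyclic in $\pi_1\Sigma$ and fixes only one vertex of $T_J$, so it is maximal cyclic in $G$. Let $\Lambda$ be the set of curves which cross no other curve, and let $T_1$ be the refinement of $T_J$ along the sets $\Lambda$.

Let $T$ be a \ZC-tree. The boundary subgroups of $\Sigma$ are elliptic in $T$, by (1). So the minimal $\pi_1\Sigma$-subtree of $T$ is dual to a family $\Lambda_T$, possibly empty, of disjoint simple closed geodesics \cite[Section 5.1]{GL17}. They are two-sided, because the edge stabilisers are root-closed. The curves in $\Lambda$ cross none of them, and so are elliptic in $T$. Hence $T_1^+$ is universally elliptic.

Suppose that $T$ is universally elliptic. Then each member of $\Lambda_T$ is elliptic in the splitting given by any curve, so $\Lambda_T\subset\Lambda$. Together with (1), this shows that $T_1$ dominates $T$. Finally, if $h$ is a non-trivial element and $h^k$ fixes a vertex $y$ of $T$ for some $k\neq0$, then so does $h$: the path from $y$ to the fixed set of $h$ is fixed by $h^k$, and edge stabilisers are root-closed. Hence $T_1^+$ also dominates $T$.
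\end{proof}

\section{Splittings that are not visible}\label{sec:examples}
Our examples are modelled on the presentations of two-bridge knot groups. For $m\geqslant1$ put
\[
u=b^2a^2b^4a^4\cdots b^{2m}a^{2m},\qquad w_m=u^{-1}aub^{-1},\qquad G_m=\langle a,b\mid w_m\rangle.
\]
The exponent sums in $w_m$ are $1$ and $-1$, so $G_m$ is torsion-free.

\begin{lemma}\label{lem:whitehead}
The word $w_m$ is shortest in its $\aut(F(a,b))$-orbit, and it is not elliptic in any non-trivial $\Z$-tree of $F(a,b)$.
\end{lemma}

\begin{proof}
Let $U$ be a reduced cyclic word involving both letters. Let $\alpha,\beta,p,q$ count the occurrences in $U$ of $a^{\pm2}$, $b^{\pm2}$, $(ab)^{\pm1}$ and $(ab^{-1})^{\pm1}$. Then $U$ has $p+q$ syllables in each letter. Apart from inner automorphisms and signed permutations of the letters, the Whitehead automorphisms are, up to conjugation, $a\mapsto ab^{\pm1}$ and $b\mapsto ba^{\pm1}$. They change the length of $U$ by $\alpha\pm(p-q)$ and $\beta\pm(p-q)$ respectively. By Whitehead's theorem \cite[Section I.4]{LS}, $U$ is shortest in its orbit if and only if $|p-q|\leqslant\min(\alpha,\beta)$.

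For $w_m$ we have $\alpha=\beta=2m^2$, $p=2m$ and $q=1$, so the inequality is strict. By the same theorem, the shortest cyclic words in the orbit of $w_m$ are exactly its images under signed permutations. Each of them has $\alpha,\beta>0$ and an $a$-syllable of length one.

Suppose that $w_m$ is elliptic in a non-trivial $\Z$-tree. By Theorem \ref{thm:unfold}(2), its orbit contains a word $U$ lying in $\langle a,b^{-1}ab\rangle$, or in $\langle a^k,b\rangle$ for some $k\geqslant2$. In the first case $\beta=0$. The letters $b$ and $b^{-1}$ then alternate, so $p=q$ and $U$ is shortest, a contradiction.

In the second case, choose $j$ so that the image $U'$ of $U$ under $b\mapsto ba^j$ has least cyclic length. Then $|p-q|\leqslant\beta$ for $U'$. If $\beta=0$, then $U'$ is shortest, again a contradiction. If $\beta>0$, then $k$ divides $j$, since the exponent of $a$ between consecutive letters $b$ of the same sign is $\pm j$ modulo $k$. So every $a$-syllable of $U'$ has length at least two, and $\alpha\geqslant p+q$. Thus $U'$ is shortest but has no $a$-syllable of length one, a final contradiction.
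\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
(1) Introduce the generator $t=u$ and eliminate $b=t^{-1}at$. This gives
\[
G_m=\Bigl\langle a,t\Bigm| t^{-1}\prod_{i=1}^m t^{-1}a^{2i}t\,a^{2i}\Bigr\rangle=A*_{c=a^2}\langle a\rangle,
\]
where
\[
A=\Bigl\langle c,t\Bigm| t^{-1}\prod_{i=1}^m t^{-1}c^{i}t\,c^{i}\Bigr\rangle.
\]
The new relator of $G_m$ has length $2m^2+4m+1$. Each subword $t^{\pm1}a^jt^{\pm1}$ with $j\neq0$ occurs at most once in this cyclic word and its inverse together. So pieces have length at most $4m+2$, and the presentation satisfies $C'(1/6)$ for $m\geqslant11$. Fix such an $m$.

Then $G_m$ is hyperbolic. By Greendlinger's lemma $a^2$ and $t$ do not commute, so $A$ is not cyclic and the amalgam is non-trivial. Both $A$ and $G_m$ are torsion-free and two-generated, are not cyclic, and have Euler characteristic zero. So they are not free, and they are one-ended by the theorems of Grushko and Stallings. Lemma \ref{lem:whitehead} now gives (1).

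(2) Let $P=F(p_1,p_2)$ and $Q=F(q_1,q_2)$, and put
\[
G=P*_{[p_1,p_2]=a}G_m*_{b=[q_1,q_2]}Q
=\bigl\langle p_1,p_2,q_1,q_2\bigm| w_m([p_1,p_2],[q_1,q_2])\bigr\rangle.
\]
This group is torsion-free. It is hyperbolic by the combination theorem \cite{BF92}, since the edge groups are malnormal in $P$ and $Q$. As $tbt^{-1}=a$ with $t\in A$, we also have
\[
G=\Pi*_{a^2=c}A,\qquad\text{where }\Pi=P*_{\langle a\rangle}tQt^{-1}
\]
is the fundamental group of a closed orientable surface of genus two. Both factors are one-ended, so $G$ is one-ended and this splitting is essential. Let $T$ be its tree.

Suppose that $T'$ is visible for some one-relator presentation of $G$ and dominates $T$. Call a vertex of $T'$ \emph{special} if it is the image of a vertex fixed by a conjugate of the relator. The special vertices form one orbit. A subgroup preserving a subtree of $T'$ with no special vertex is free, since the corresponding subgraph of groups is unchanged from the splitting of the free group. The special vertex group is conjugate into $\Pi$ or into $A$.

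Suppose that it is conjugate into $\Pi$. Then $A$ meets each special stabiliser in a cyclic group, so all vertex stabilisers for the action of $A$ on $T'$ are free. As $A$ is one-ended, it is a finite graph of finitely generated free groups with infinite cyclic edge groups. As $\chi(A)=0$, the vertex groups are all cyclic. So $A$ commensurates an infinite cyclic subgroup. This is impossible for a non-cyclic subgroup of a torsion-free hyperbolic group.

Suppose that it is conjugate into $A$. Then $\Pi$ meets each special stabiliser in a subgroup of a $\Pi$-conjugate of $\langle a^2\rangle$. As $\Pi$ is not free, its minimal subtree in $T'$ contains a special vertex. This subtree is not a point, so it has an edge whose stabiliser in $\Pi$ is not maximal cyclic. But every minimal cyclic splitting of $\Pi$ is dual to simple closed geodesics \cite[Section 5.1]{GL17}, and on an orientable surface the resulting edge groups are maximal cyclic. This contradiction proves (2).
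\end{proof}

\end{document}
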